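\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcounter{minidef}[section]
\renewcommand{\theminidef}{\thesection.\arabic{minidef}}
\newcommand{\mdef}{\par\smallskip\refstepcounter{minidef}\noindent{\bf[\theminidef]} }
\newcommand{\peq}[1]{{\bf[\ref{#1}]}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tn}{\otimes}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\trr}{\triangleright}
\newcommand{\eps}{\varepsilon}
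\newcommand{\LB}{\mathrm{LB}}
\newcommand{\WB}{\mathrm{WB}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\AUT}{\mathrm{AUT}}
\newcommand{\TRANS}{\mathrm{TRANS}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}

\title{Weighted W-bikoid representations and the classification of unitary local representations of the Loop Braid Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the unitary local representations of the loop braid groups, in every finite dimension, up to isomorphism on each number of loops. To do so we extend the W-bikoid construction of Bullivant, Faria Martins and Martin, by giving each representation of the groupoid algebra a non-zero integer weight. Every unitary local representation arises from the extended construction, and its weighted R-matrix is unique up to a change of basis. The images are always virtually abelian, and this remains true if Hilbert spaces are replaced by an arbitrary unitary tensor category. We also identify the quasi-triangular Hopf algebra behind the W-bikoids of finite 2-groups.
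\end{abstract}

\section{Introduction}

This paper is motivated by the question of which exchange statistics are possible for identical loop-particles in three spatial dimensions. Two unknotted, unlinked loops can be exchanged in two ways: one may pass through the other, or they may go around each other. These motions generate the loop braid group $\LB_n$, which we identify with the welded braid group $\WB_n$; see \cite[\S3.4]{BFM}.

\mdef\label{pairs} Suppose that each loop carries a finite-dimensional Hilbert space $V\ne0$, and that the two exchanges act by unitaries $\sigma$ and $s$ on $V\tn V$. Write $\sigma_i,s_i$ for their actions on the factors $i,i+1$ of $V^{\tn n}$. We call $(\sigma,s)$ a \emph{virtual pair} if
\begin{equation}\label{virtual}
s^2=1,\qquad s_1s_2s_1=s_2s_1s_2,\qquad \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\qquad s_1s_2\sigma_1=\sigma_2s_1s_2,
\end{equation}
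and a \emph{welded pair} if in addition
\begin{equation}\label{welded}
\sigma_1\sigma_2s_1=s_2\sigma_1\sigma_2 .
\end{equation}
A virtual pair gives representations of the virtual braid groups $\VB_n$ on $V^{\tn n}$. For a welded pair they descend to $\LB_n$, and these are the \emph{unitary local representations} of the loop braid groups \cite{KMRW}. Two pairs are \emph{equivalent} if their representations are isomorphic for every $n$. This is the relation used in \cite{LPW}, and called $\infty$-equivalence in \cite{MRT2,MR}.

\mdef\label{source} Bullivant, Faria Martins and Martin \cite{BFM} obtain welded pairs from \emph{W-bikoids}. A W-bikoid structure on a groupoid $\Gamma$ determines an element $\Rc$ of the tensor square of the groupoid algebra $\C(\Gamma)$. Let $W$ be a unitary representation of $\C(\Gamma)$, let $R$ be the action of $\Rc$ on $W\tn W$, and let $F$ be the flip of tensor factors. Their main theorem \cite[\S5.1]{BFM} says that $(FR,F)$ is a welded pair. Their principal examples come from finite 2-groups.

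\mdef\label{construction} We enlarge this construction as follows. Take finite-dimensional unitary representations $W_k$ of $\C(\Gamma)$, indexed by a finite set of non-zero integers $k$, called \emph{weights}. Put
\[
W=\bigoplus_k W_k,\qquad \widetilde W=\bigoplus_k W_k\tn\C^{|k|},
\]
and let $t$ be the operator on $W$ which multiplies $W_k$ by $k$. Let $\mu_{k,l}$ be the composite of the lexicographic identifications $\C^{|k|}\tn\C^{|l|}\to\C^{|kl|}\to\C^{|l|}\tn\C^{|k|}$. (Thus $\mu_{k,k}$ is the identity, rather than the flip.) On the summand $(W_k\tn W_l)\tn(\C^{|k|}\tn\C^{|l|})$ of $\widetilde W\tn\widetilde W$, put
\begin{equation}\label{formula}
\sigma=FR\tn\mu_{k,l},\qquad
s=\begin{cases}-F\tn\mu_{k,l},&\text{if }k<0\text{ and }l<0,\\ \phantom{-}F\tn\mu_{k,l},&\text{otherwise.}\end{cases}
\end{equation}
If $W=W_1$ we recover \peq{source}. Our main result is that the enlarged construction is exhaustive.

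\begin{Theorem}[Classification]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] For every W-bikoid with finitely many objects, and every family $(W_k)$ as above, Equation \eqref{formula} defines a welded pair on $\widetilde W$.
\item[(b)] Every welded pair on a finite-dimensional Hilbert space is equivalent to one of this form.
\item[(c)] Two pairs of this form, with data $(W,t,R)$ and $(W',t',R')$, are equivalent if, and only if, there is a unitary $U\colon W\to W'$ with $Ut=t'U$ and $(U\tn U)R=R'(U\tn U)$.
\item[(d)] The weights that occur are the eigenvalues of the partial trace $(\id\tn\Tr)(s)$. A welded pair is equivalent to one of the pairs in \peq{source} if, and only if, this partial trace is the identity.
\end{enumerate}
\end{Theorem}

\mdef We prove three further results.
\begin{itemize}
\item The data can be made finite, up to phases (Thm.~\ref{finite}). Every class in dimension $d$ is given by a group $H$ of order at most $2^d\,d!$, irreducible representations $U_1,\dots,U_r$ of the quantum double $D(H)$, their weights, and an $r\times r$ matrix of phases.
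\item The image of $\LB_n$ is virtually abelian, and for $n\ge2$ it is finite exactly when $s\sigma$ has finite order (Thm.~\ref{images}). This holds for welded pairs on an object of any unitary tensor category, so it also covers state spaces which are not tensor powers.
\item The element $\Rc$ attached in \cite{BFM} to a finite crossed module $\partial\colon E\to G$ is the R-matrix of a copy of $D(\widehat{\ker\partial}\rtimes G)$ inside the groupoid algebra (Thm.~\ref{xmod}). This supplies the quasi-triangular Hopf algebra which is reported as missing in \cite[\S1]{BFM}.
\end{itemize}

\mdef Let us compare with earlier work. K\'ad\'ar, Martin, Rowell and Wang \cite{KMRW} showed that a Yang--Baxter operator of group type gives a local representation, with $s=F$. The classifications known to us each impose a restriction on the pair. Martin, Rowell and Torzewska treat charge-conserving pairs \cite{MRT1}, and pairs with $\dim V=2$ and $\sigma^2=1$ \cite{MRT2}. Lechner, Pennig and Wood \cite{LPW} classify unitary involutive Yang--Baxter operators by pairs of Young diagrams; this is the case $\sigma=s$ of Thm.~\ref{main}. We make no assumption on the dimension, the spectrum or the shape of the matrices. We do assume unitarity, so the non-unitarisable families of \cite{MRT1,MRT2} are outside our scope.

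Galindo and Rowell conjecture that every unitary Yang--Baxter operator has virtually abelian braid group images, and prove it for operators of group type \cite{GR1,GR2}. Thm.~\ref{images} settles the loop braid analogue. It gives their conjecture for every $\sigma$ which belongs to a welded pair, but not in general.

\mdef\label{credit} The main difficulty is that $s$ is an arbitrary involutive solution of the braid relation. We show (Thm.~\ref{straight}) that it can be turned into a signed flip, simultaneously with all operators that slide through it. This is a fibre functor theorem of the kind due to Doplicher and Roberts \cite{DR}, from whom we take the change of signs and the use of determinants. Their theorem assumes conjugates compatible with the symmetry, which we are not given, so we argue directly. Our argument uses the extreme point method from the quantum de Finetti theorem \cite{HP,St}. The role of the partial trace of $s$, and the integrality of its spectrum, were discovered in \cite{LPW}. Related reconstructions from positivity are in \cite{RSS,MW}, and invariant theory is applied to R-matrices in \cite{RSS}.

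\subsubsection*{Structure of the paper}
In \S\ref{prelim} we fix conventions. In \S\ref{weighted} we define weighted R-matrices, construct pairs from them, and determine when two of these pairs are equivalent. The reduction of an arbitrary $s$ to a signed flip occupies \S\ref{straightening}. In \S\ref{classification} we impose the welded relation, prove Thm.~\ref{main}, and study the images. Crossed modules are treated in \S\ref{crossed}.

\section{Preliminaries}\label{prelim}

\subsection{Conventions for braids, groupoid algebras and W-bikoids}

\mdef Representations of $\VB_n$ and $\WB_n$ are right representations, as in \cite{BFM}. A virtual pair assigns an operator $\rho(B)$ to $B\in\VB_n$, where $\rho(S_i^+[n])=\sigma_i$, $\rho(V_i[n])=s_i$ and $\rho(BB')=\rho(B')\rho(B)$. The relations of \cite[\S3.3]{BFM} then become \eqref{virtual} and \eqref{welded}. Since unitary representations are semisimple, two pairs are equivalent if, and only if, the traces $\Tr\rho(B)$ agree for all $n$ and $B$.

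Permutations are composed as functions, and $\cyc(\pi)$ is the number of cycles of $\pi\in\Sigma_n$, including fixed points. We write $f_\pi$ for the usual action of $\pi$ on a tensor power of a Hilbert space.

\mdef\label{bikoid} Groupoids have finitely many objects, but possibly infinitely many arrows. A W-bikoid on $\Gamma$ assigns holonomy arrows $\mathrm L(x,y)$ and $\mathrm R(x,y)$, with sources $x$ and $y$, to each pair of objects, subject to the axioms in \cite[\S4.4]{BFM}. Put $\Rc=\sum_{x,y}\mathrm L(x,y)\tn\mathrm R(x,y)$. We only need the following consequence of the axioms \cite[\S5.1]{BFM}. If $W$ is a unitary right $\C(\Gamma)$-module, then the action $R$ of $\Rc$ on $W\tn W$ is unitary, and
\begin{align}
R_{12}R_{13}R_{23}&=R_{23}R_{13}R_{12},\label{YBE}\\
R_{13}R_{23}&=R_{23}R_{13}.\label{comm}
\end{align}

\mdef\label{YD} Let $\Gamma$ be the action groupoid of a group $G$ acting on a finite set $Q$. A right $\C(\Gamma)$-module is the same as a graded space $W=\bigoplus_{x\in Q}W^x$ with a left action of $G$ such that $hW^x=W^{h.x}$. The arrow $x\xrightarrow{h}h.x$ acts as $hP_x$, where $P_x$ is the projection onto $W^x$. The module is unitary if the grading is orthogonal and $G$ acts unitarily.

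Suppose that $Q\subset G$ is stable under conjugation, and that the action is conjugation. The W-bikoid $X_G^+$ on $\AUT(G)$ of \cite[\S4.4]{BFM} restricts to $\Gamma$, and it gives
\begin{equation}\label{grouptype}
R=\sum_{g\in Q}g^{-1}\tn P_g .
\end{equation}
If $G$ is finite and $Q=G$, then $\C(\Gamma)$ is the quantum double $D(G)$, and $\Rc$ is its R-matrix.

\subsection{Unitary tensor categories and partial traces}

\mdef\label{traces} A \emph{unitary tensor category} $\Cc$ is a C*-tensor category with conjugates and simple unit, which we take to be strict. It need not be braided. Fix an object $V\neq0$, and write $1_n$ for the identity of $V^{\tn n}$. We use the following standard facts \cite[Ch.~2]{NT}. Each $\End(V^{\tn n})$ is a finite-dimensional C*-algebra. There are $*$-preserving linear maps $\ptr\colon\End(V^{\tn(n+1)})\to\End(V^{\tn n})$, the standard right partial traces, with
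\[
\ptr\big((a\tn1)\,x\,(b\tn1)\big)=a\ptr(x)\,b,\qquad \ptr(a\tn x)=a\tn\ptr(x).
\]
The iterate $\Tr=\ptr^n$ is a faithful positive trace on $\End(V^{\tn n})$. If $d=\Tr(1_1)$, then $\dim\End(V^{\tn n})\le d^{2n}$.

Pairing with an arbitrary element of $\End(V^{\tn n})$ and using the trace property, we get
\begin{equation}\label{cyclic}
\ptr^m\big((1_n\tn b)\,x\big)=\ptr^m\big(x\,(1_n\tn b)\big),\qquad\text{for } b\in\End(V^{\tn m}).
\end{equation}
Virtual and welded pairs on $V$ are defined as in \peq{pairs}. For Thm.~\ref{main} one only needs $\Cc=\Hilb$, the category of finite-dimensional Hilbert spaces, where $\ptr=\id\tn\Tr$.

\section{Weighted R-matrices and their representations}\label{weighted}

\subsection{Definition and inflation}

\begin{Definition}[Weighted R-matrix]
A \emph{weighted R-matrix} $(W,t,R)$ consists of a finite-dimensional Hilbert space $W\ne0$, an invertible self-adjoint operator $t$ on $W$, and a unitary solution $R$ of \eqref{YBE} which commutes with $t\tn t$. It is \emph{integral} if the eigenvalues of $t$ are integers.
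\end{Definition}

\mdef\label{flippair} Given an invertible self-adjoint $t$, put $\eps=\sgn(t)$ and
\begin{equation}\label{K}
K_t=\tfrac12\,(1\tn1+\eps\tn1+1\tn\eps-\eps\tn\eps).
\end{equation}
Regard $W$ as a super vector space, with parity operator $\eps$. Then $K_t$ is $-1$ on the product of two odd vectors, and $1$ on other products of homogeneous vectors. So $FK_t$ is the symmetry of super vector spaces. The operator $FR$ satisfies the braid relation, by \eqref{YBE}. It is even, since it commutes with $\sgn(t\tn t)=\eps\tn\eps$. By naturality of the symmetry, $(FR,FK_t)$ is a virtual pair on $W$. We call it the \emph{flip pair} of $(W,t,R)$.

For the flip pair, $\sigma_1\sigma_2=F_1F_2R_{13}R_{23}$. Moving all flips to the left, we see that \eqref{welded} is equivalent to
\begin{equation}\label{superwelded}
R_{23}R_{13}\,(K_t)_{12}=(K_t)_{12}\,R_{13}R_{23}.
\end{equation}
We say that $(W,t,R)$ is \emph{welded} if this holds.

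\mdef\label{inflation} Let $(W,t,R)$ be integral. Write $(W^{\tn n})_k$ for the $k$-eigenspace of $t^{\tn n}$, and put $\widetilde W=\bigoplus_kW_k\tn\C^{|k|}$. The lexicographic identifications $\C^a\tn\C^b=\C^{ab}$ are associative. They give unitary identifications
\[
\widetilde W^{\tn n}=\bigoplus_k\,(W^{\tn n})_k\tn\C^{|k|}.
\]
If $x\in\End(W^{\tn n})$ commutes with $t^{\tn n}$, let $\widetilde x$ act as $x\tn1$ on each summand. Then $x\mapsto\widetilde x$ is a unital $*$-homomorphism, and
\begin{equation}\label{tildetrace}
\widetilde{x\tn y}=\widetilde x\tn\widetilde y,\qquad \Tr\widetilde x=\Tr\big(x\,|t|^{\tn n}\big),
\end{equation}
where the first identity is associativity. Hence $(\widetilde{FR},\widetilde{FK_t})$ is a virtual pair on $\widetilde W$, and it is welded if $(W,t,R)$ is. We call it the \emph{inflation} of $(W,t,R)$. When $R$ preserves each $W_k\tn W_l$, it is given by \eqref{formula}.

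\mdef\label{ptrinfl} We have $\ptr(\widetilde{FK_t})=\widetilde t$. Indeed, only the summands with $k=l$ in \eqref{formula} contribute to the partial trace. On these the operator is $\sgn(k)F\tn1$, whose partial trace is $\sgn(k)|k|=k$.

\subsection{The weighted R-matrix is determined by the representations}

\begin{Theorem}\label{unique}
The inflations of two integral weighted R-matrices $(W,t,R)$ and $(W',t',R')$ are equivalent if, and only if, there is a unitary $U\colon W\to W'$ with $Ut=t'U$ and $(U\tn U)R=R'(U\tn U)$.
\end{Theorem}

\begin{proof}
Sufficiency follows from \eqref{tildetrace}. For necessity, let $(\sigma,s)$ be the inflation of $(W,t,R)$, put $T=\widetilde t$, and write $T_j$ for its action on the $j$-th factor. We have $\ptr(s)=T$ and $s(T\tn1)s=1\tn T$. Hence the transposition $(j,m)$, with $j<m$, represented on $\widetilde W^{\tn m}$ by means of $s$, has partial trace $T_j$.

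Take a word in the $\sigma_i^{\pm1}$, $s_i$ and $T_j$, acting on $n$ factors. For each $l$, replace the $l$-th letter of the form $T_j$ by the transposition $(j,n+l)$. The result is $\rho(B)$, for a virtual braid $B$ depending only on the word. Tracing out the new factors, starting from the last, shows that the word has trace $\Tr\rho(B)$. So every such word has the same trace in the two inflations.

In particular $T$ and $T'$ have the same spectrum. Hence one polynomial expresses $|T|^{-1}$ in terms of $T$ and $|T'|^{-1}$ in terms of $T'$, and likewise for the signs. Note that $\widetilde F=sK_T$, and that $\Tr x=\Tr\big(\widetilde x\,(|T|^{-1})^{\tn n}\big)$ by \eqref{tildetrace}. Therefore $\dim W=\dim W'$, and the numbers
\[
\Tr\big(f_\pi\,(z_1\tn\dots\tn z_r)\big),\qquad z_i\in\{FR,\ (FR)^*,\ t\},
\]
agree with their primed versions, for all permutations $\pi$ of the tensor factors.

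Identify $W$ with $W'$ unitarily, and regard $(FR,t)$ as a point of the real vector space $\End(W\tn W)\oplus\mathrm{Herm}(W)$. By the first fundamental theorem of invariant theory \cite{Pr}, the functions just displayed, with the constants, span the $\mathrm U(W)$-invariant polynomials on this space. The invariant polynomials of a compact group, on a real representation, separate orbits. This gives $U$.
\end{proof}

\section{From an arbitrary exchange operator to a signed flip}\label{straightening}

Throughout this section $V\neq0$ is an object of a unitary tensor category $\Cc$, and $s\in\End(V\tn V)$ is a unitary with $s^2=1$ and $s_1s_2s_1=s_2s_1s_2$. Let $\pi\mapsto u_\pi\in\End(V^{\tn n})$ be the resulting representation of $\Sigma_n$. Put $T=\ptr(s)$, which is self-adjoint.

\subsection{Natural operators and the partial trace of $s$}

\begin{Definition}
An element $x\in\End(V^{\tn n})$ is \emph{natural} for $s$ if
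\[
s_1\cdots s_n\,(x\tn1)=(1\tn x)\,s_1\cdots s_n .
\]
The natural elements form a unital C*-subalgebra $\Ac_n$. (Compare the intertwiner algebras in \cite{CL}.)
\end{Definition}

\mdef\label{natural} We have $\Ac_n\tn\Ac_m\subset\Ac_{n+m}$ and $s\in\Ac_2$, hence $u_\pi\in\Ac_n$. The last relation in \eqref{virtual} says that $\sigma\in\Ac_2$. Let $c_{n,m}\in\Sigma_{n+m}$ move the first $n$ letters past the last $m$. Applying the definition one strand at a time, and using $c_{n,m}^{-1}=c_{m,n}$, we get
\begin{equation}\label{swap}
u_{c_{n,m}}\,(x\tn y)=(y\tn x)\,u_{c_{n,m}},\qquad\text{for } x\in\Ac_n,\ y\in\Ac_m.
\end{equation}
In particular, if $a\in\Ac_1$ and $a_i$ is its action on the $i$-th factor, then $u_\pi a_iu_\pi^{-1}=a_{\pi(i)}$.

\begin{Lemma}\label{central}
We have $T\in\Ac_1$, and $T^{\tn n}$ is central in $\Ac_n$ for each $n$.
\end{Lemma}

\begin{proof}
Put $y=\ptr(s_2s_1s_2)=\ptr(s_1s_2s_1)=s(1\tn T)s$. By \eqref{cyclic}, $\ptr(y)=\ptr^2(s_1)=d\,T$. Hence $y^2$, $y(T\tn1)$ and $(T\tn1)^2$ all have trace $d\Tr(T^2)$. So the square of the self-adjoint element $y-T\tn1$ has trace zero. Thus $y=T\tn1$, which says that $T\in\Ac_1$.

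It follows that $\ptr(u_{(i,m)})=T_i$ on $m$ strands, for $i<m$, because $(i,m)$ is the conjugate of $(m-1,m)$ by an element of $\Sigma_{m-1}$ sending $m-1$ to $i$. Let $c=u_{c_{n,n}}$. Since $c_{n,n}=(1,n+1)\cdots(n,2n)$, we get $\ptr^n(c)=T^{\tn n}$. If $x\in\Ac_n$, then \eqref{swap} and \eqref{cyclic} give
\[
T^{\tn n}x=\ptr^n\big(c\,(x\tn1_n)\big)=\ptr^n\big((1_n\tn x)\,c\big)=\ptr^n\big(c\,(1_n\tn x)\big)=\ptr^n\big((x\tn1_n)\,c\big)=x\,T^{\tn n}.\qedhere
\]
\end{proof}

\mdef Suppose that $a\in\Ac_1$ satisfies $aTa=\lambda a$, for a scalar $\lambda$. Then, with $0^0=1$,
\begin{equation}\label{cycles}
\Tr\big(u_\pi\,a^{\tn n}\big)=(\Tr a)^{\cyc(\pi)}\,\lambda^{\,n-\cyc(\pi)},\qquad\text{for }\pi\in\Sigma_n.
\end{equation}
We check this by induction. Let $\pi\in\Sigma_{n+1}$. If $\pi$ fixes $n+1$, the last strand contributes a factor $\Tr a$. Otherwise $\pi=\alpha\,(n,n+1)\,\beta$ with $\alpha,\beta\in\Sigma_n$, and $\pi$ has as many cycles as $\alpha\beta\in\Sigma_n$. Since $\ptr(s(1\tn a))=\ptr((a\tn1)s)=aT$, the trace is then $\Tr(u_\alpha(aT)_nu_\beta\,a^{\tn n})=\lambda\Tr(u_{\alpha\beta}\,a^{\tn n})$.

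\smallskip
For Hilbert spaces the next lemma is due to \cite{LPW}.

\begin{Lemma}\label{integer}
The operator $T$ is invertible. If $\Cc=\Hilb$, its eigenvalues are integers.
\end{Lemma}

\begin{proof}
Let $P\in\Ac_1$ be the spectral projection of an eigenvalue $\lambda$, and put $r=\Tr P>0$. We apply \eqref{cycles} with $a=P$, noting that $P^{\tn n}$ commutes with the $u_\pi$. If $\lambda=0$, the $n!$ elements $u_\pi P^{\tn n}$ are non-zero and orthogonal for the trace inner product. Then $n!\le d^{2n}$ for all $n$, which is false.

So we may put $\nu=r/|\lambda|$. Multiply $P^{\tn n}$ by the symmetriser and by the antisymmetriser. This gives two projections, with traces $\frac1{n!}\prod_{j=0}^{n-1}(r\pm j\lambda)$. In some order, these numbers are $|\lambda|^n\binom{\nu}{n}$ and $|\lambda|^n\binom{\nu+n-1}{n}$. The first is non-negative for all $n$, so $\nu$ is a positive integer.

If $\Cc=\Hilb$, traces of projections are integers. So $|\lambda|=r/\nu$ is rational, and if $b$ is its denominator then $b^n$ divides $\binom{\nu+n-1}{n}$ for all $n$. The latter grows polynomially in $n$. Hence $b=1$.
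\end{proof}

\subsection{Removing the signs and the weights}

Put $\eps=\sgn(T)$ and $D=|T|^{-1}$. Both lie in $\Ac_1$. The elements $\eps^{\tn n}$ and $D^{\tn n}$ are functions of $T^{\tn n}$, so they are central in $\Ac_n$. Define $K_T\in\Ac_2$ by \eqref{K}, and put $\hat s=sK_T\in\Ac_2$.

\begin{Lemma}\label{boson}
The element $\hat s$ is a unitary involution which satisfies the braid relation. Every element of $\Ac_n$ is natural for $\hat s$, and $\ptr(\hat s)=|T|$.
\end{Lemma}

\begin{proof}
The element $K_T$ is a unitary involution commuting with $s$, so $\hat s$ is a unitary involution. Put $P_\pm=(1\pm\eps)/2$, so that $K_T=1\tn P_++\eps\tn P_-$. Moving every copy of $K_T$ to the right gives
\[
\hat s_1\cdots\hat s_n=s_1\cdots s_n\,\big(1_n\tn P_++\eps^{\tn n}\tn P_-\big).
\]
The last factor commutes with $x\tn1$ if $x\in\Ac_n$. Hence $x$ is natural for $\hat s$. The case $x=\hat s$ is the braid relation. Finally $\ptr(\hat s)=P_+T+P_-T\eps=|T|$.
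\end{proof}

\mdef\label{markov} Let $\hat u_\pi\in\Ac_n$ be the representation of $\Sigma_n$ defined by $\hat s$. By Lem.~\ref{boson}, Equation \eqref{swap} also holds for $\hat u$. Put
\[
\tr(x)=\Tr(xD^{\tn n})\quad\text{for }x\in\Ac_n,\qquad\qquad N=\Tr D .
\]
Since $D^{\tn n}$ is central, positive and invertible, $\tr$ is a faithful positive trace on $\Ac_n$. As $\ptr(\hat s(1\tn D))=D|T|=1$, we have
\begin{equation}\label{markoveq}
\tr(x\tn1)=N\tr(x),\qquad \tr\big((x\tn1)\,\hat s_n\big)=\tr(x).
\end{equation}
Equation \eqref{cycles}, for $\hat s$ and $a=D$, gives $\tr(\hat u_\pi)=N^{\cyc(\pi)}$. So the antisymmetriser on $n$ strands has trace $\binom Nn$. This is non-negative for all $n$, hence $N$ is a positive integer.

\mdef\label{identify} Put $W=\C^N$ and $\Mc_n=\End(W^{\tn n})$. Then $\Tr(f_\pi)=N^{\cyc(\pi)}=\tr(\hat u_\pi)$. Both traces are faithful, so $\hat u$ and $f$ have the same kernel in $\C\Sigma_n$. For the rest of this section we use one symbol for an element of $\C\Sigma_n$, its image under $\hat u$ in $\Ac_n$, and its image under $f$ in $\Mc_n$. An identity between such elements holds in $\Ac_n$ if, and only if, it holds in $\Mc_n$.

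\subsection{Admissible families of positive maps}

\begin{Definition}
An \emph{admissible family} $\Phi$ is a sequence of unital positive linear maps $\Phi\colon\Ac_n\to\Mc_n$, for $n\ge1$, such that
\[
\Phi(\alpha\,x\,\beta)=\alpha\,\Phi(x)\,\beta\quad\text{for }\alpha,\beta\in\Sigma_n,\qquad\text{and}\qquad\Phi(x\tn1)=\Phi(x)\tn1 .
\]
It is \emph{monoidal} if $\Phi(x\tn y)=\Phi(x)\tn\Phi(y)$ for all $x\in\Ac_n$ and $y\in\Ac_m$.
\end{Definition}

\begin{Lemma}\label{exists}
There is an admissible family $\Phi^0$ with $\Tr\Phi^0(x)=\tr(x)$ for all $x$.
\end{Lemma}

\begin{proof}
Let $\Phi^0$ be the $\tr$-preserving conditional expectation of $\Ac_n$ onto the span of the permutations, followed by the identification in \peq{identify}. It is unital, positive, trace preserving, and a $\Sigma_n$-bimodule map. Moreover $\Phi^0(x)$ is the unique linear combination of permutations in $\Mc_n$ such that $\Tr(\pi\,\Phi^0(x))=\tr(\pi x)$ for all $\pi\in\Sigma_n$.

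It remains to prove that $\Tr\big(\pi\,(\Phi^0(x)\tn1)\big)=\tr\big(\pi\,(x\tn1)\big)$ for $\pi\in\Sigma_{n+1}$. Equations \eqref{markoveq} also hold for $\Tr$ and the flip on $\Mc_{n+1}$. So if $\pi\in\Sigma_n$, both sides equal $N\tr(\pi x)$. If $\pi=\alpha\,(n,n+1)\,\beta$ with $\alpha,\beta\in\Sigma_n$, both sides equal $\tr(\alpha\beta x)$.
\end{proof}

\begin{Lemma}\label{monoidal}
There is a monoidal admissible family.
\end{Lemma}

\begin{proof}
Unital positive maps have norm one. So the admissible families form a compact convex subset of a product of finite-dimensional spaces. It is non-empty by Lem.~\ref{exists}. By the Krein--Milman theorem it has an extreme point $\Phi$.

Fix a state $\varphi$ on $\Mc_m$. For positive $y\in\Ac_m$, define positive maps $\Ac_n\to\Mc_n$ by
\[
\Psi^y(x)=(\id\tn\varphi)\,\Phi(x\tn y).
\]
These are $\Sigma_n$-bimodule maps. Conjugating $x\tn y\tn1$ by $1_n\tn c_{m,1}$ and using \eqref{swap}, we see that $\Phi(x\tn1\tn y)$ is $\Phi(x\tn y)$ with an identity inserted in position $n+1$. Hence $\Psi^y(x\tn1)=\Psi^y(x)\tn1$. Similarly $\Phi(1_n\tn y)=1_n\tn\Phi(y)$, so $\Psi^y(1_n)=\varphi(\Phi(y))\,1_n$.

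Now suppose that $\frac13\le y\le\frac23$, and put $\lambda=\varphi(\Phi(y))\in[\frac13,\frac23]$. Then $\Psi^y/\lambda$ and $\Psi^{1-y}/(1-\lambda)$ are admissible, and $\Psi^y+\Psi^{1-y}=\Phi$. By extremality, $\Psi^y=\lambda\Phi$. In other words
\[
(\id\tn\varphi)\big(\Phi(x\tn y)-\Phi(x)\tn\Phi(y)\big)=0 .
\]
Such $y$ span $\Ac_m$, and the states span the dual of $\Mc_m$. So $\Phi$ is monoidal.
\end{proof}

The next lemma is the key step. The vanishing of the antisymmetriser on $N+1$ strands lets us write composition in terms of tensor products and permutations.

\begin{Lemma}\label{mult}
A monoidal admissible family satisfies $\Phi(xy)=\Phi(x)\Phi(y)$ and $\Tr\Phi(x)=\tr(x)$, for all $x,y\in\Ac_n$.
\end{Lemma}

\begin{proof}
Let $e$ be the antisymmetriser on $N$ strands. In $\Mc_N$ it is the rank one projection onto $\Lambda^NW$. The antisymmetriser on $N+1$ strands is zero. Expanding it over cosets of $\Sigma_N$ gives
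\begin{equation}\label{cramer}
1\tn e=\sum_{j=1}^N\,(1,1+j)\,(1\tn e).
\end{equation}
Put $m=Nn$ and $p=e^{\tn n}\in\C\Sigma_m$. Divide $\{1,\dots,m\}$ into $n$ consecutive blocks of length $N$. Let $J=(j_1,\dots,j_n)$ run over the sequences with $j_i$ in the $i$-th block, and put $\tau_J=\prod_i(i,n+j_i)\in\Sigma_{n+m}$. Multiplying $n$ copies of \eqref{cramer}, placed on disjoint sets of strands, we get
\[
1_n\tn p=\sum_J\tau_J\,(1_n\tn p).
\]
Choose $\alpha_J\in\Sigma_m$ with $\alpha_J(i)=j_i$ for $i\le n$. For $x$ in $\Ac_n$ or in $\Mc_n$, put $x_J=\alpha_J(x\tn1_{m-n})\alpha_J^{-1}$. Then $\Psi(x_J)=\Psi(x)_J$ for every admissible family $\Psi$. The permutation $\tau_J$ is the conjugate of $c_{n,n}\tn1_{m-n}$ by $1_n\tn\alpha_J$. So \eqref{swap} gives $(x\tn1_m)\tau_J=\tau_J(1_n\tn x_J)$. Therefore
\begin{equation}\label{product}
xy\tn p=(x\tn1_m)(1_n\tn p)(y\tn1_m)=\sum_J\tau_J\,(y\tn x_J\,p).
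\end{equation}
This holds for $x,y\in\Ac_n$, and equally for $x,y\in\Mc_n$. Apply $\Phi$ to the first version, and then use the second:
\[
\Phi(xy)\tn p=\sum_J\tau_J\,\big(\Phi(y)\tn\Phi(x)_J\,p\big)=\Phi(x)\Phi(y)\tn p .
\]
Since $p\ne0$, it follows that $\Phi$ is multiplicative.

We turn to the trace. As $p$ has rank one in $\Mc_m$, we have $c_{m,m}(p\tn p)=p\tn p=(p\tn p)c_{m,m}$. By \peq{identify} this also holds in $\Ac_{2m}$. Hence any $z\in p\Ac_mp$ satisfies
\[
z\tn p=c_{m,m}(p\tn z)c_{m,m}=p\tn z.
\]
Applying $\ptr^m$ shows that $z$ is a scalar multiple of $p$.

Fix $x\in\Ac_n$ and one sequence $J$, and write $p\,x_J\,p=\lambda p$. For any admissible $\Psi$ we get $p\,\Psi(x)_J\,p=\lambda p$ in $\Mc_m$. The partial trace of $e\in\Mc_N$ over all factors but one commutes with $\mathrm U(W)$ and has trace one, so it is $N^{-1}\,\id_W$. Therefore
\[
\lambda=\Tr\big(\Psi(x)_J\,p\big)=N^{-n}\Tr\Psi(x).
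\]
So $\Tr\Psi(x)$ does not depend on $\Psi$, and $\Tr\Phi(x)=\Tr\Phi^0(x)=\tr(x)$.
\end{proof}

\subsection{The reduction theorem}

\begin{Theorem}\label{straight}
There are a finite-dimensional Hilbert space $W$, an invertible self-adjoint operator $t$ on $W$ with the same eigenvalues as $T$, and injective unital $*$-homomorphisms $\Phi\colon\Ac_n\to\End(W^{\tn n})$, such that
\[
\Phi(x\tn y)=\Phi(x)\tn\Phi(y),\qquad\Phi(T)=t,\qquad\Phi(s)=FK_t,\qquad\Tr(x)=\Tr\big(\Phi(x)\,|t|^{\tn n}\big).
\]
If $(\sigma,s)$ is a virtual pair and $R=F\,\Phi(\sigma)$, then $(W,t,R)$ is a weighted R-matrix, whose flip pair is $(\Phi(\sigma),\Phi(s))$. If moreover $\Cc=\Hilb$, then $(W,t,R)$ is integral, and its inflation is equivalent to $(\sigma,s)$.
\end{Theorem}

\begin{proof}
Take $\Phi$ from Lem.~\ref{monoidal}. By Lem.~\ref{mult} it consists of $*$-homomorphisms. They are injective, because $\Tr\circ\,\Phi=\tr$ is faithful. So $t=\Phi(T)$ has the same set of eigenvalues as $T$. We have $\Phi(s)=\Phi(\hat sK_T)=FK_t$, and $\Tr(x)=\tr(x|T|^{\tn n})=\Tr(\Phi(x)|t|^{\tn n})$.

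If $(\sigma,s)$ is a virtual pair, then $\sigma\in\Ac_2$. The unitary $\Phi(\sigma)$ satisfies the braid relation, so $R$ satisfies \eqref{YBE}. It commutes with $t\tn t$ by Lem.~\ref{central}. If $\Cc=\Hilb$, then $t$ has integer eigenvalues by Lem.~\ref{integer}. Comparing the trace formula with \eqref{tildetrace}, for $x=\rho(B)$, shows that the inflation has the same characters as $(\sigma,s)$.
\end{proof}

\begin{Remark}
Thms.~\ref{unique} and \ref{straight} do not use the welded relation. They give a bijection between equivalence classes of unitary local representations of the \emph{virtual} braid groups, and unitary isomorphism classes of integral weighted R-matrices.
\end{Remark}

\section{Loop braid group representations from weighted W-bikoids}\label{classification}

\subsection{The welded relation forces group type}

Operators of the form \eqref{grouptype} are said to be of group type; they correspond to Yetter--Drinfeld modules over groups \cite{GR1}. For $t=1$, the `if' part of the next result is in \cite{KMRW}.

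\begin{Proposition}\label{group}
A weighted R-matrix $(W,t,R)$ is welded if, and only if, there are a finite set $Q\subset\mathrm U(W)$, closed under conjugation by its own elements, and an orthogonal decomposition $W=\bigoplus_{g\in Q}W^g$ into non-zero subspaces, such that:
\begin{enumerate}
\item[(i)] $R=\sum_{g\in Q}g^{-1}\tn P_g$, where $P_g$ is the projection onto $W^g$;
\item[(ii)] $hW^g=W^{hgh^{-1}}$, for all $g,h\in Q$;
\item[(iii)] $t$ commutes with $g$ and with $P_g$, for all $g\in Q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If (i) and (iii) hold, then $R_{13}$, $R_{23}$ and $(K_t)_{12}$ commute pairwise, which gives \eqref{superwelded}.

Conversely, assume \eqref{superwelded}. Choose an orthonormal eigenbasis of $\eps=\sgn(t)$, and let $|i|\in\{0,1\}$ be the parity of its $i$-th vector. Write $R=\sum e_{ij}\tn b_{ij}$, where the $e_{ij}$ are matrix units. Let $\Bc$ be the unital algebra generated by the $b_{ij}$. The operator $R^*=R^{-1}$ is a polynomial in $R$, so it lies in $\End(W)\tn\Bc$. Hence $\Bc$ is closed under adjoints. The coefficient of $e_{ij}\tn e_{kl}$ in \eqref{superwelded} reads
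\begin{equation}\label{signs}
(-1)^{|j||l|}\,b_{kl}\,b_{ij}=(-1)^{|i||k|}\,b_{ij}\,b_{kl}.
\end{equation}
Let $b=b_{ij}$ with $|i|\ne|j|$. Then \eqref{signs} gives $b^2=0$ and $b\Bc=\Bc b$. So $(b^*b)^2\in\Bc\,b^2=0$, and $b=0$. Thus $R$ commutes with $\eps\tn1$. For the remaining generators the two signs in \eqref{signs} agree, so $\Bc$ is a commutative C*-algebra. Expand $R$ over the minimal projections of $\Bc$, and collect terms with equal coefficients. The coefficients are unitary, and we obtain (i).

Let $a$ be an invertible operator such that $a\tn a$ commutes with $R$. We claim that
\begin{equation}\label{normaliser}
aQa^{-1}=Q\qquad\text{and}\qquad aW^g=W^{aga^{-1}}.
\end{equation}
Indeed, if $0\ne w\in W^g$, then $R(v\tn aw)=(aga^{-1})^{-1}v\tn aw$ for all $v$. Applying $1\tn P_h$ shows that $P_haw=0$ unless $h=aga^{-1}$. So $aga^{-1}\in Q$ and $aW^g\subset W^{aga^{-1}}$. The same holds for $a^{-1}$, which proves the claim.

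By (i), $R_{13}R_{23}=R_{23}R_{13}=\sum_hh^{-1}\tn h^{-1}\tn P_h$. So \eqref{YBE} says that $R$ commutes with $h\tn h$ for each $h\in Q$. Now \eqref{normaliser} shows that $Q$ is closed under conjugation and that (ii) holds.

Next take $a=|t|$. Since $Q$ is finite, some positive power of $|t|$ commutes with every $g\in Q$. As $|t|$ is positive, it is a function of this power, so it commutes with every $g$ too. So does $\eps$, because $R$ commutes with $\eps\tn1$. Hence $t$ commutes with every $g$. Finally \eqref{normaliser}, with $a=t$, gives $tW^g=W^g$. This is (iii).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Thm.~\ref{main}]
(a) In the setting of \peq{construction}, $R$ commutes with $t\tn1$ and with $1\tn t$. By \peq{bikoid}, $(W,t,R)$ is an integral weighted R-matrix, and \eqref{superwelded} follows from \eqref{comm}. The pair \eqref{formula} is its inflation, so it is welded by \peq{inflation}.

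(b) By Thm.~\ref{straight}, a welded pair $(\sigma,s)$ is equivalent to the inflation of an integral weighted R-matrix $(W,t,R)$. Its flip pair is $(\Phi(\sigma),\Phi(s))$, so it is welded. Take $Q$ from Prop.~\ref{group}, let $G\subset\mathrm U(W)$ be the group generated by $Q$, and let $\Gamma$ be the action groupoid of $G$ on $Q$. By \peq{YD}, $\Gamma$ carries a W-bikoid, $W$ is a unitary $\C(\Gamma)$-module, and $\Rc$ acts as $R$. By (iii), the eigenspaces $W_k$ of $t$ are submodules. So the inflation has the form \eqref{formula}.

(c) This is a case of Thm.~\ref{unique}.

(d) By (c) the weights depend only on the equivalence class. By Thm.~\ref{straight} they are the eigenvalues of $\ptr(s)$. Since $\ptr(F)=1$, a pair equivalent to one in \peq{source} has $\ptr(s)=1$. Conversely, if $\ptr(s)=1$, then $W=W_1$ in (b).
\end{proof}

\mdef\label{data} The group $G$ above may be infinite, but only because of phases. Let $H$ be a finite group, and let $U_1,\dots,U_r$ be irreducible unitary representations of $D(H)$. Choose non-zero integers $k_1,\dots,k_r$, and complex numbers $q_{ab}$ of modulus one, for $1\le a,b\le r$. Put $W=\bigoplus_aU_a$, let $t$ act as $k_a$ on $U_a$, and put
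\[
R(v\tn w)=q_{ab}\;y^{-1}v\tn w,\qquad\text{for }v\in U_a\text{, and }w\in U_b\text{ of degree }y\in H.
\]
The R-matrix of $D(H)$ preserves each $U_a\tn U_b$. So the phases contribute equal scalars to the two sides of \eqref{YBE}, and likewise of \eqref{superwelded}. Thus $(W,t,R)$ is a welded integral weighted R-matrix. Its inflation has dimension $\sum_a|k_a|\dim U_a$.

\begin{Theorem}[Finite group form]\label{finite}
Every welded pair on a Hilbert space of dimension $d$ is equivalent to the inflation of a weighted R-matrix as in \peq{data}, with $|H|\le2^d\,d!$. Hence the equivalence classes in dimension $d$ fall into finitely many families, each parametrised by a compact torus.
\end{Theorem}

\begin{proof}
Take $(W,t,R)$, $Q$ and $G$ as in the proof of Thm.~\ref{main}(b). Note that $|Q|\le\dim W\le d$. Decompose $W=\bigoplus_aU_a$ orthogonally, into irreducible subspaces for the $*$-algebra generated by $t$, $Q$ and the $P_g$. The operator $t$ is central in this algebra, and so is the sum of the $P_g$ over a conjugacy class of $G$. Hence $t$ is a scalar $k_a$ on $U_a$, and $Q_a=\{g\in Q: P_gU_a\ne0\}$ is a single conjugacy class.

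In particular $\det(g|_{U_a})$ is the same for all $g\in Q_b$. Choose a phase $q_{ab}$ with $\det(q_{ab}\,g|_{U_a})=1$ for these $g$. Let $H\subset\prod_a\mathrm{SU}(U_a)$ be generated by the operators
\[
h_{b,g}=\bigoplus_aq_{ab}\,g|_{U_a},\qquad\text{where }g\in Q_b.
\]
Conjugation by $h_{b,g}$ has the same effect as conjugation by $g$ on every operator preserving all the $U_a$. So $H$ acts on $Q$ by conjugation, and $hP_gh^{-1}=P_{hgh^{-1}}$ for $h\in H$. By Schur's lemma, an element of the kernel of this action is a scalar of determinant one on each $U_a$. Therefore $|H|\le|Q|!\,\prod_a\dim U_a\le d!\,2^d$.

Give $P_gU_b$ the degree $h_{b,g}\in H$. We have $h\,h_{b,g}\,h^{-1}=h_{b,hgh^{-1}}$, so $U_b$ becomes a unitary representation of $D(H)$. It is irreducible, since $g\mapsto h_{b,g}$ is injective on $Q_b$, and each element of $Q$ acts on $U_b$ as a scalar multiple of an element of $H$. Finally $g^{-1}v=q_{ab}\,h_{b,g}^{-1}v$ for $v\in U_a$ and $g\in Q_b$, so $R$ is as in \peq{data}. For fixed $d$ there are, up to isomorphism, finitely many choices of $H$, the $U_a$ and the $k_a$.
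\end{proof}

\begin{Example}
Let $d=2$. If $\dim W=1$, the weight is $\pm2$, so $s=\pm1$ and $\sigma$ is a scalar. Otherwise $\dim W=2$, the weights lie in $\{1,-1\}$, and $|Q|\le2$. Conjugation by $g\in Q$ fixes $g$, hence fixes $Q$ pointwise. So $t$ and $R$ are diagonal in a common basis. Thus every welded pair on $\C^2$ is scalar, or is equivalent to a pair consisting of a flip with phases and a signed flip.
\end{Example}

\begin{Example}
Let $H=\Sigma_3$, and let $U$ be the representation of $D(H)$ with basis the three transpositions, permuted by conjugation. Giving $U$ the weight $k$ yields a welded pair of dimension $3|k|$, in which $\sigma$ has order $3$. By Thm.~\ref{main}(d) these pairs are pairwise inequivalent, and only the one with $k=1$ is equivalent to a pair from \peq{source}.
\end{Example}

\subsection{The image of the loop braid group}

The argument for the flip pair below is a variant of that of \cite{GR1} for braid groups.

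\begin{Theorem}\label{images}
Let $(\sigma,s)$ be a welded pair on an object $V$ of a unitary tensor category, and let $n\ge2$. The group $\rho(\LB_n)\subset\End(V^{\tn n})$ has an abelian subgroup of finite index. It is finite if, and only if, $s\sigma$ has finite order.
\end{Theorem}

\begin{proof}
The maps $\Phi$ of Thm.~\ref{straight} are injective. So we may assume that $(\sigma,s)$ is the flip pair of a welded weighted R-matrix, not necessarily integral. Take $Q$ as in Prop.~\ref{group}, and let $G$ be the group that it generates. The kernel of the action of $G$ on $Q$ is central and of finite index. Hence the group
\[
\Pi=\{\pm f_\pi\,(g_1\tn\dots\tn g_n):\pi\in\Sigma_n,\ g_i\in G\}
\]
is virtually abelian, and it is finite if $G$ is.

Split each $W^g$ into its even and odd parts. The non-zero $n$-fold tensor products of these parts decompose $W^{\tn n}$ into finitely many blocks. Each $\sigma_i$ and $s_i$ permutes the blocks, and agrees on each block with an element of $\Pi$. So the same holds for all of $\rho(\LB_n)$. The subgroup preserving every block has finite index. It embeds in the product of its restrictions to the blocks, and each restriction is a subquotient of $\Pi$. Hence $\rho(\LB_n)$ is virtually abelian, and it is finite if $G$ is.

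If $\rho(\LB_n)$ is finite, then $s\sigma$ has finite order. Conversely, $s\sigma=K_tR$, where $K_t$ is an involution commuting with $R$. So if $s\sigma$ has finite order, then so does $R$, and hence so does every $g\in Q$. By Dietzmann's lemma \cite[14.5.7]{Ro}, a finite conjugation-invariant set of elements of finite order generates a finite group. Thus $G$ is finite.
\end{proof}

\section{The quantum double behind a crossed module}\label{crossed}

By Prop.~\ref{group}, the representations which \cite{BFM} derive from finite 2-groups must come from an ordinary group. We now find that group.

\mdef Let $\Gc=(\partial\colon E\to G,\trr)$ be a finite crossed module. Write the abelian group $A=\ker\partial$ additively. By \cite[\S6.2]{BFM}, the W-bikoids attached there to $\Gc$ are all isomorphic to one, denoted $X^+_{gr^*}$, on $\Gamma=\TRANS(S^2(\Gc))$. This is an action groupoid of $G\ltimes(A\times E)$ on $G\times A$. Restricting to the subgroup $G\ltimes A$ gives the subgroupoid $\TRANS(G,A)$.

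As in \peq{YD}, a $\C(\Gamma)$-module is graded, $W=\bigoplus W^{(z,a)}$. Write $g$ and $\theta_k$ for the actions on $W$ of $g\in G$ and $k\in A$. The formulae of \cite[\S6.2]{BFM} give
\[
g\,\theta_k\,g^{-1}=\theta_{g\trr k},\qquad gW^{(z,a)}=W^{(gzg^{-1},\,g\trr a)},\qquad\theta_kW^{(z,a)}=W^{(z,\,a+k-z\trr k)},
\]
and
\begin{equation}\label{xR}
R(v\tn v')=w^{-1}v\tn\theta_{-w^{-1}\trr a}\,v',\qquad\text{for }v\in W^{(z,a)},\ v'\in W^{(w,b)}.
\end{equation}

\mdef Let $\widehat A$ be the character group of $A$, with $(g\trr\chi)(a)=\chi(g^{-1}\trr a)$. Let $H=\widehat A\rtimes G$, so that $g\chi g^{-1}=g\trr\chi$ in $H$. The partial Fourier transform in the next proof is familiar from electric-magnetic duality of quantum doubles \cite{BCKA}. What we need is its effect on \eqref{xR}.

\begin{Theorem}\label{xmod}
There is an algebra isomorphism from $D(\widehat A\rtimes G)$ onto the unital subalgebra $\C(\TRANS(G,A))$ of $\C(\Gamma)$, which sends the R-matrix of the quantum double to the element $\Rc$ of $X^+_{gr^*}$. Hence every representation of $\LB_n$ derived from $X^+_{gr^*}$ is, on the same space, the one derived from a representation of $D(\widehat A\rtimes G)$.
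\end{Theorem}

\begin{proof}
Let $W$ be the right regular module of $\C(\Gamma)$. Let $\psi\in\widehat A$ act on $W^{(z,a)}$ as the scalar $\psi(a)$. Then $g\psi g^{-1}$ acts as $g\trr\psi$, so we have an action of $H$ on $W$.

Each space $W^{(w,\bullet)}=\bigoplus_bW^{(w,b)}$ is stable under the $\theta_k$. For $w\in G$ and $\chi\in\widehat A$, put
\[
W^{w\chi}=\{v\in W^{(w,\bullet)}:\theta_kv=\chi(k)v\text{ for all }k\in A\}.
\]
This grades $W$ by $H$. For $g\in G$ we have $gW^{w\chi}=W^{gwg^{-1}(g\trr\chi)}=W^{g(w\chi)g^{-1}}$. On $W^{(w,\bullet)}$ we have $\theta_k\psi=\psi(w\trr k-k)\,\psi\,\theta_k$. So $\psi$ sends $W^{w\chi}$ to the component of degree $w\,(w^{-1}\trr\psi)\,\psi^{-1}\chi=\psi(w\chi)\psi^{-1}$. By \peq{YD}, $W$ is a $D(H)$-module.

If $v\in W^{(z,a)}$ and $v'\in W^{w\chi}$, then \eqref{xR} gives
\[
R(v\tn v')=\chi(w^{-1}\trr a)^{-1}\,w^{-1}v\tn v'=(w\chi)^{-1}v\tn v'.
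\]
This is \eqref{grouptype} for the group $H$.

All the operators just defined are actions of elements of $\C(\TRANS(G,A))$. Since $W$ is faithful, we obtain a unital homomorphism $D(H)\to\C(\TRANS(G,A))$ which sends the R-matrix to $\Rc$. Its image contains the operators $g$ and $\theta_k$, and the projections onto the $W^{(w,\bullet)}$. By Fourier inversion on $\widehat A$, it also contains the projections onto the spaces $\bigoplus_zW^{(z,a)}$. These elements generate $\C(\TRANS(G,A))$. Both algebras have dimension $|G|^2|A|^2$, so the map is an isomorphism.
\end{proof}

\end{document}
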